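\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title[The $4\pi$ theorem for DNLS]{An elementary proof of the $4\pi$ theorem for the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; Secondary 35A01}
\keywords{Derivative nonlinear Schr\"odinger equation, global well-posedness, energy space}

\begin{abstract}\noindent
We give a short proof of Wu's theorem that the derivative nonlinear Schr\"odinger equation is globally well-posed in $H^1(\R)$, with a bound uniform in time, when $\|u_0\|_{L^2}^2<4\pi$. Completing a square in the conserved quantities gives a quadratic inequality for $\|u(t)\|_{L^\infty}^2$. No Gagliardo--Nirenberg inequality or variational argument is needed, and the constant $4\pi$ comes from the area of a half-disc.
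\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the derivative nonlinear Schr\"odinger equation (DNLS),
\begin{equation}\label{DNLS}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u=i\partial_x(|u|^2u),\qquad (t,x)\in\R\times\R,\\
&u(0)=u_0\in H^1(\R),
\end{aligned}\right.
\end{equation}
an $L^2$-critical model for Alfv\'en waves in a plasma \cite{MOMT}. Its mass, momentum and energy are
\begin{align*}
M(u)&=\int_\R|u|^2\,dx,\\
P(u)&=\int_\R\Big(\operatorname{Im}(\bar uu_x)-\frac12|u|^4\Big)\,dx,\\
E(u)&=\int_\R\Big(|u_x|^2-\frac32|u|^2\operatorname{Im}(\bar uu_x)+\frac12|u|^6\Big)\,dx.
\end{align*}
We write $m_0$, $P_0$, $E_0$ for their values at $u_0$.

The local theory in the energy space is due to Hayashi and Ozawa \cite{Ha,HO92,HO94}. We use it in the same form as \cite{Wu15,GW}: the problem \eqref{DNLS} is locally well-posed in $H^1(\R)$; the maximal solution $u\in C((-T_-,T_+);H^1(\R))$ conserves $M$, $P$ and $E$; and $T_-=T_+=\infty$ if $\|u(t)\|_{H^1}$ is bounded on $(-T_-,T_+)$. This is the only result on \eqref{DNLS} that enters the proof.

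Hayashi and Ozawa also obtained global solutions for $m_0<2\pi$. By bringing in the momentum, Wu went slightly beyond $2\pi$ in \cite{Wu13} and reached $4\pi$ in \cite{Wu15}. The latter proof is by contradiction, and rests on a gauge transformation and on the sharp Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{L^6}\le 3^{\frac16}(2\pi)^{-\frac19}\|f\|_{L^4}^{\frac89}\|f_x\|_{L^2}^{\frac19},
\end{equation}
taken from Agueh \cite{Ag}. The shortest earlier proof that we know is that of Guo and Wu \cite[Lemmas 2.1 and 2.2]{GW}. It is direct, but it still needs the gauge transformation and the best constant in \eqref{GN}, followed by an optimization over a ratio of norms. Fukaya, Hayashi and Inui \cite{FHI} avoid \eqref{GN}, at the price of a variational characterization of the solitary waves by concentration-compactness. Much deeper arguments based on complete integrability have since removed the mass restriction; see \cite{BP,HKNV} for the line and \cite{BP26} for the circle.

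We prove the theorem of \cite{Wu15} by one-variable calculus, in the following explicit form.

\begin{thm}\label{thm:main}
Let $u_0\in H^1(\R)$, and suppose that $\delta:=4\pi-m_0>0$. Then \eqref{DNLS} is globally well-posed in $H^1(\R)$, and for every $t\in\R$,
\begin{align}
\|u(t)\|_{L^\infty}^2&\le A_0:=\frac8\delta\Big(P_0+\sqrt{P_0^2+\delta E_0}\Big),\label{sup}\\
\|u_x(t)\|_{L^2}^2&\le 2E_0+\frac54m_0A_0^2.\label{grad}
\end{align}
In particular, $\|u\|_{L^\infty_tH^1_x}\le \delta^{-1}C(\|u_0\|_{H^1})$.
\end{thm}

In \cite{Wu15} the bound is written as $C(\|u_0\|_{H^1})$, with the dependence on the mass left implicit. The argument there treats one solution at a time and has no margin as $m_0\uparrow4\pi$. The explicit version in \cite{GW} contains the same factor $\delta^{-1}$ as ours. We likewise claim no uniformity as $\delta\to0$.

The idea is to estimate the maximum of $|u|$ rather than an integral norm. We consider $E+2\alpha P+\alpha^2M$ and, at each fixed time, choose
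$$
\alpha=\frac18\|u(t)\|_{L^\infty}^2.
$$
After a square is completed, the remaining density is $\frac1{16}|u|^4(8\alpha-|u|^2)$, which this choice makes nonnegative at every point. Since $|u|^2$ has to climb from $0$ to its maximum and come back, the integral is at least $4\pi\alpha^2$. When $M<4\pi$, this bounds $\alpha$.

Several ingredients are borrowed. The combination $E+2\alpha P+\alpha^2M$ underlies the modulation by $e^{i\alpha x}$ in \cite{Wu15,GW}, which follows Banica \cite{Ba}, and up to normalization it is the endpoint action of \cite{FHI}. The completed square is the one behind the gauge transformation of Hayashi and Ozawa. Bounding a sum of two squares from below by a total variation is the classical device of Bogomol'nyi \cite{Bo} and Modica--Mortola \cite{MM}, and is close to Sz.-Nagy's treatment of sharp one-dimensional inequalities \cite{Na}. To our knowledge, the above choice of $\alpha$ and the resulting Lemma \ref{lem:key} are new.

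\section{The proof of Theorem \ref{thm:main}}

The theorem follows from one inequality, which holds for functions of any mass.

\begin{lem}\label{lem:key}
Let $f\in H^1(\R)$ and $A=\|f\|_{L^\infty}^2$. Then
\begin{equation}\label{key}
4\pi A^2\le M(f)A^2+16P(f)A+64E(f).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume that $f\ne0$. Set
$$
\rho=|f|^2,\qquad j=\operatorname{Im}(\bar ff_x),\qquad g=8f_x-i(6\rho-A)f.
$$
Expanding $|g|^2=64|f_x|^2-16(6\rho-A)j+(6\rho-A)^2\rho$, we find
$$
|g|^2+4\rho^2(A-\rho)=A^2\rho+16A\Big(j-\frac12\rho^2\Big)+64\Big(|f_x|^2-\frac32\rho j+\frac12\rho^3\Big).
$$
Thus the right-hand side of \eqref{key} is the integral of $|g|^2+4\rho^2(A-\rho)$.

Since $\operatorname{Re}(\bar fg)=4\rho_x$, we have $\sqrt\rho\,|g|\ge4|\rho_x|$. As $0\le\rho\le A$, the inequality $a^2+b^2\ge2ab$ gives, almost everywhere,
\begin{equation}\label{amgm}
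|g|^2+4\rho^2(A-\rho)\ge4|g|\rho\sqrt{A-\rho}\ge16\sqrt{\rho(A-\rho)}\,|\rho_x|.
\end{equation}
Because $f\in H^1(\R)$, the function $\rho$ is locally absolutely continuous, tends to $0$ at $\pm\infty$, and equals $A$ at some point $x_0$. Substituting $s=\rho(x)$ on each side of $x_0$, we obtain
\begin{align}
\int_\R\sqrt{\rho(A-\rho)}\,|\rho_x|\,dx
&\ge\Big(\int_{-\infty}^{x_0}-\int_{x_0}^{\infty}\Big)\sqrt{\rho(A-\rho)}\,\rho_x\,dx\notag\\
&=2\int_0^A\sqrt{s(A-s)}\,ds=\frac{\pi A^2}4,\label{disc}
\end{align}
the last integral being the area of a half-disc of diameter $A$. Integrating \eqref{amgm} now yields \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t\in(-T_-,T_+)$ and let $A=\|u(t)\|_{L^\infty}^2$. By Lemma \ref{lem:key} and the conservation laws, $\delta A^2\le16P_0A+64E_0$, that is,
$$
(\delta A-8P_0)^2\le64(P_0^2+\delta E_0).
$$
Hence $P_0^2+\delta E_0\ge0$ and $A\le A_0$, which is \eqref{sup}. Next, from $\frac32|u|^3|u_x|\le\frac12|u_x|^2+\frac98|u|^6$ we get
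$$
E_0\ge\frac12\|u_x(t)\|_{L^2}^2-\frac58\|u(t)\|_{L^6}^6\ge\frac12\|u_x(t)\|_{L^2}^2-\frac58m_0A_0^2,
$$
which is \eqref{grad}. So $\|u(t)\|_{H^1}$ is bounded on $(-T_-,T_+)$, and the solution is global. The last assertion follows because $\delta\le4\pi$ and, by the embedding $H^1\subset L^\infty$, the numbers $|P_0|$ and $|E_0|$ are bounded in terms of $\|u_0\|_{H^1}$.
\end{proof}

We close by checking that nothing was lost in Lemma \ref{lem:key}. Consider the profile of the algebraic soliton,
$$
W(x)=\frac2{\sqrt{1+x^2}}\,e^{i(3\arctan x-x/2)}.
$$
Here $\rho=4/(1+x^2)$ and $A=4$. The function $\overline Wg$ is real, $|g|=16|x|(1+x^2)^{-3/2}=2\rho\sqrt{A-\rho}$, and $\rho$ is monotone on each half-line. Therefore \eqref{amgm} and \eqref{disc} are equalities, and so is \eqref{key}. Moreover $M(W)=4\pi$ and $P(W)=\int_\R(\frac14\rho^2-\frac12\rho)\,dx=0$, whence $E(W)=0$. The rescaled functions $\lambda^{1/2}W(\lambda x)$ share these three values and are unbounded in $H^1(\R)$, so $M$, $P$ and $E$ cannot in general control the solution at mass $4\pi$. They do so when $m_0=4\pi$ and $P_0<0$: then \eqref{key} gives $\|u(t)\|_{L^\infty}^2\le4E_0/|P_0|$, and the rest of the proof applies unchanged. This recovers the threshold result of \cite{FHI}.

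\end{document}
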